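\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[section]
\newcommand{\isk}{\mathrm{ISK}_4}
\newcommand{\ID}{\{\isk,\textup{diamond}\}}
\newcommand{\IDP}{\{\isk,\textup{diamond},\textup{prism}\}}

\begin{document}

\title{\bf A short proof that $\{\mathrm{ISK}_4,\textup{diamond}\}$-free graphs are $4$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subdivision of $K_4$ is called an $\isk$, and the graph obtained by deleting an edge from $K_4$ is called a \textit{diamond}.
A conjecture of L\'ev\^eque, Maffray and Trotignon~(2012) asserts that four colors suffice for all graphs with no induced $\isk$.
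Cui and Lan~(2026) confirmed it for diamond-free graphs through a long analysis of wheels.
We give a short proof of their theorem that uses no wheels.
The new step is a one-page argument showing that every $\IDP$-free graph has a vertex whose neighborhood is a clique or a stable set.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple.
A graph \textit{contains} $H$ if it has an induced subgraph isomorphic to $H$, and it is $\mathcal H$-\textit{free} if it contains no member of the family $\mathcal H$.
We write $\chi(G)$ for the chromatic number of $G$.

Scott~\cite{Scott} conjectured that, among the graphs containing no subdivision of a fixed graph $H$, the chromatic number is bounded by a function of the clique number.
The conjecture fails for some $H$~\cite{Pawlik}, but it holds for $H=K_4$~\cite{LMT}.
Any subdivision of $K_4$, including $K_4$ itself, is called an $\isk$.
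For this case L\'ev\^eque, Maffray and Trotignon predicted the exact bound.

\begin{conjecture}[\cite{LMT}]\label{conj}
If $G$ is $\isk$-free, then $\chi(G)\le4$.
\end{conjecture}

In general, Le~\cite{Le} proved $\chi(G)\le24$, and Chen, Chen, Cui, Feng and Liu~\cite{Chen20} lowered this to $8$.
More is known when triangles are restricted.
Chudnovsky, Liu, Schaudt, Spirkl, Trotignon and Vu\v{s}kovi\'c~\cite{CLSSTV} showed that three colors suffice if there is no triangle at all.
Two triangles with a common edge form a \textit{diamond} (unless they induce $K_4$), and two triangles with one common vertex and no further edges form a \textit{bowtie}.
With both of these excluded, Chen et al.~\cite{Chen21} obtained the bound $4$, and Liu, Sun and Wang~\cite{LSW} the bound $3$.
Cui and Lan then proved Conjecture~\ref{conj} with only the diamond excluded, and showed that the bound is attained.

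\begin{theorem}[\cite{CL}]\label{thm:main}
If $G$ is $\ID$-free, then $\chi(G)\le4$.
\end{theorem}

\begin{theorem}[\cite{CL}]\label{thm:sharp}
Some $\ID$-free graph $G$ has $\chi(G)=4$.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}.
A \textit{prism} is formed by two disjoint triangles and three vertex-disjoint paths from one triangle to the other, with no further edges.
Nearly all of~\cite{CL} is devoted to finding a stable set that meets every triangle in a graph with no $\isk$, diamond, prism or $K_{3,3}$.
This is done by extending the wheel analysis of~\cite{CLSSTV,LSW}.
We obtain such a set greedily from the following theorem, which does not require $K_{3,3}$ to be excluded.

\begin{theorem}\label{thm:elim}
Let $G$ be a connected $\IDP$-free graph and let $x\in V(G)$.
Then every component of $G-N[x]$ has a vertex whose neighborhood in $G$ is a clique or a stable set.
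\end{theorem}

The closest earlier result that we know is due to Aboulker, Charbit, Trotignon and Vu\v{s}kovi\'c~\cite{ACTV}.
They find a vertex with such a neighborhood in graphs with no prism, no pyramid, and no wheel whose center has two consecutive neighbors on the rim; see also~\cite{WW} for a related result.
Wheels of this kind do occur in our class, and Theorem~\ref{thm:elim} allows them.

We keep the overall plan of Cui and Lan: give one color to a stable set meeting all triangles, color the rest by~\cite{CLSSTV}, and treat prisms by~\cite{LMT}, using a marker vertex at a $2$-cutset.
The choice of a minimal component of $G-N[x]$ also appears in~\cite{CL}.
Growing a maximal connected set that avoids a cycle is a classical device; see Thomassen and Toft~\cite{TT}.
No statement of~\cite{CL} is assumed, and the two results on $\isk$-free graphs that we quote are both used there as well.

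\section{Preliminaries and outline}\label{sec:prelim}

We identify triangles, paths and components with their vertex sets.
A nonempty set of vertices is \textit{connected} if it induces a connected subgraph.
For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$; for a single vertex we write $N(v)$ and $N[v]$.
The subpath of a path $P$ between $p$ and $q$ is denoted by $pPq$.
As in~\cite{CL}, a \textit{stable triangle transversal} is a stable set that has a vertex in each triangle.

A \textit{cutset} is a set of vertices whose deletion leaves a disconnected graph.
It is a \textit{clique cutset} if it is a (possibly empty) clique, and a \textit{$2$-cutset} if it has two vertices.
A $2$-cutset $\{a,b\}$ is \textit{proper} if $ab\notin E(G)$ and the other vertices can be partitioned into nonempty sets $X,Y$, with no edge between them, so that neither $G[X\cup\{a,b\}]$ nor $G[Y\cup\{a,b\}]$ is an $a$--$b$ path.

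Let $C$ be an induced $4$-cycle.
A \textit{short link} of $C$ is a vertex adjacent to all of $C$.
A \textit{long link} of $C$ is an induced path outside $C$ whose two ends have two disjoint edges of $C$ as their neighborhoods in $C$, and whose internal vertices have no neighbor in $C$.
A graph $R$ is a \textit{rich square} if, for some induced $4$-cycle $C$, the graph $R-C$ has at least two components and each of them is a link of $C$.

The proof relies on three results from the literature.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} An $\isk$-free graph with no triangle is $3$-colorable~\cite{CLSSTV}.
\item\label{R2} If an $\isk$-free graph contains a prism and has neither a clique cutset nor a proper $2$-cutset, then it is a rich square or the line graph of a graph of maximum degree at most three~\cite[Lemma~7.2]{LMT}.
\item\label{R3} A $K_5$-free graph of maximum degree at most four is $4$-colorable (Brooks' theorem~\cite{Brooks}).
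\end{enumerate}

We also need two elementary facts about triangles.
The second is the standard argument for joining three vertices inside a connected set, as used for instance in~\cite{ACTV}.

\begin{lemma}\label{lem:one}
In an $\ID$-free graph, a vertex outside a triangle has at most one neighbor in that triangle.
\end{lemma}

\begin{proof}
Two neighbors would give a diamond, and three would give $K_4$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $T$ be a triangle in an $\IDP$-free graph $G$.
Then there is no connected set $F\subseteq V(G)\setminus T$ in which each vertex of $T$ has exactly one neighbor.
\end{lemma}

\begin{proof}
Suppose that $F$ exists.
The neighbors $f_1,f_2,f_3$ in $F$ of the three vertices of $T$ are distinct by Lemma~\ref{lem:one}.
Let $P$ be an induced $f_1$--$f_2$ path in $F$.
If $f_3\in P$, then $T\cup P$ induces an $\isk$.
Otherwise, let $Q$ be a shortest path in $F\setminus P$ from $f_3$ to a vertex $q$ with a neighbor on $P$.
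For $i=1,2$, let $p_i$ be the neighbor of $q$ on $P$ closest to $f_i$.
The set
\[
T\cup f_1Pp_1\cup p_2Pf_2\cup Q
\]
induces a prism if $p_1p_2$ is an edge.
If not, it induces an $\isk$, whose branch vertex outside $T$ is $p_1$ when $p_1=p_2$ and $q$ when $p_1\ne p_2$.
\end{proof}

\subsection*{Outline}

Section~\ref{sec:elim} proves Theorem~\ref{thm:elim} and deduces the existence of stable triangle transversals.
Section~\ref{sec:basic} colors the graphs that have no clique cutset and no proper $2$-cutset.
Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to these graphs, and Section~\ref{sec:sharp} recalls the example for Theorem~\ref{thm:sharp}.

\section{Vertex elimination and rooted transversals}\label{sec:elim}

\begin{proof}[\bf Proof of Theorem~\ref{thm:elim}]
Suppose not.
Choose a vertex $x$ and a component $D$ of $G-N[x]$ that violate the conclusion, with $|D|$ minimum over all choices of both $x$ and $D$.
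No vertex of $D$ has a neighborhood that is a stable set or a clique, so every vertex of $D$ lies in a triangle and has degree at least three.
Note also that $N(D)\subseteq N(x)$.
We shall find a vertex $t_1$ such that some component of $G-N[t_1]$ is a proper subset of $D$, which contradicts the choice of $D$.

\begin{claim}\label{cl:A}
There are a connected set $A$ with $x\in A$ and a triangle $T=\{t_1,t_2,t_3\}$ disjoint from $A$, with $t_2,t_3\in D$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Aa} $t_1$ has exactly one neighbor in $A$, while $t_2$ and $t_3$ have none; and
\item\label{Ab} $D\setminus N[A]$ contains no triangle.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:A}]
If $D$ contains no triangle, take $A=\{x\}$ and any triangle $T$ that meets $D$.
Then $T\subseteq D\cup N(x)$ and $T\not\subseteq D$, so $x$ has a neighbor in $T$, and only one by Lemma~\ref{lem:one}.

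Otherwise, let $A_0$ be a maximal connected set such that $x\in A_0$ and $D\setminus N[A_0]$ contains a triangle, and let $T$ be such a triangle.
Since $G$ is connected, there is a vertex $a\in N(A_0)$.
Put $A=A_0\cup\{a\}$.
The maximality of $A_0$ gives~\ref{Ab}.
In particular $a$ has a neighbor in $T$, and Lemma~\ref{lem:one} gives~\ref{Aa}.
\end{proof}

For $i=1,2,3$, put $N_i=N(t_i)\setminus T$.
These sets are pairwise disjoint by Lemma~\ref{lem:one}, and Lemma~\ref{lem:three} says that
\begin{equation}\label{eq:star}
\text{no connected set disjoint from $T$ has exactly one vertex in each of $N_1,N_2,N_3$.}
\end{equation}
Extend $A$ to a maximal connected set $B$ that is disjoint from $T$ and has at most one vertex in each $N_i$.
As $B$ meets $N_1$, it misses $N_2$ or $N_3$ by~\eqref{eq:star}.
By symmetry, assume that $B\cap N_3=\emptyset$.
Any vertex of $N(B)$ outside $T\cup N_1\cup N_2$ could now be added to $B$, so
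\begin{equation}\label{eq:B}
N(B)\subseteq T\cup N_1\cup N_2.
\end{equation}
Thus $N_3$ is disjoint from $N[B]$.
Since $N[x]\subseteq N[B]$ and $t_3\in D$, it follows that
\begin{equation}\label{eq:N3}
N_3\subseteq D\setminus N[B].
\end{equation}

\begin{claim}\label{cl:N1}
Every vertex of $N_3$ has a neighbor in $N_1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:N1}]
Let $d\in N_3$, so that $d\in D\setminus N[B]$.
Take a triangle through $d$.
It lies in $D\cup N(x)\subseteq D\cup N[A]$, so by~\ref{Ab} it has a vertex $w\in N[A]$.
As $d\notin N[B]$, the vertex $w$ is a neighbor of $d$ and is not in $B$.
Hence $w\in N(A)\cap N(B)$.
The only vertex of $T$ in $N(A)$ is $t_1$, which is not adjacent to $d$.
So $w\in N_1\cup N_2$ by~\eqref{eq:B}.
If $w\in N_2$, then $A\cup\{w,d\}$ contradicts~\eqref{eq:star}.
Therefore $w\in N_1$.
\end{proof}

The set $N_3$ is nonempty because $t_3$ has degree at least three, and it is disjoint from $N[t_1]=T\cup N_1$.
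Let $K$ be a component of $G-N[t_1]$ that meets $N_3$.
Suppose that $K$ also meets $N_2$.
A shortest path in $K$ from $N_3$ to $N_2$ has exactly one vertex in each of these two sets and none in $T\cup N_1$.
By Claim~\ref{cl:N1}, we can add a vertex of $N_1$ to this path and keep it connected, contrary to~\eqref{eq:star}.

So $K$ is disjoint from $T\cup N_1\cup N_2$, and hence from $N(B)$ by~\eqref{eq:B}.
By~\eqref{eq:N3}, the connected set $K$ has a vertex in $D\setminus N[B]$.
It therefore avoids all of $N[B]$, and in particular $N[x]$, which gives $K\subseteq D$.
Finally $t_3\in D\setminus K$, so $K$ is a proper subset of $D$.
This is the desired contradiction.
\end{proof}

\begin{corollary}\label{cor:trans}
Let $G$ be $\IDP$-free, let $x\in V(G)$, and let $S_0$ be a stable triangle transversal of $G[N[x]]$.
Then $G$ has a stable triangle transversal $S$ with $S\cap N[x]=S_0$.
In particular, every $\IDP$-free graph has a stable triangle transversal.
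\end{corollary}

\begin{proof}
The last sentence follows from the rest by taking $S_0=\{x\}$, which is allowed because $G$ is $K_4$-free.
We use induction on $|V(G)|$.
Components can be treated separately, so assume that $G$ is connected; assume also that $V(G)\ne N[x]$, as otherwise $S=S_0$ works.
By Theorem~\ref{thm:elim}, some vertex $v\notin N[x]$ has a neighborhood that is a clique or a stable set.
Let $S'$ be the transversal of $G-v$ given by induction.
If $S'$ meets every triangle through $v$, take $S=S'$.
Otherwise $v$ lies in a triangle $T$ disjoint from $S'$.
Then $N(v)$ is not stable, so it is a clique, and $N[v]=T$ because $G$ is $K_4$-free.
Thus $S=S'\cup\{v\}$ works.
\end{proof}

\section{Graphs without clique cutsets or proper 2-cutsets}\label{sec:basic}

The second part of the next lemma will let us glue colorings along a $2$-cutset.

\begin{lemma}\label{lem:basic}
Let $M$ be an $\ID$-free graph with no clique cutset and no proper $2$-cutset.
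\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{b1} $M$ is $4$-colorable.
\item\label{b2} Suppose that $N(u)=\{a,b\}$ for some vertex $u$, where $a,b$ are distinct and nonadjacent.
Then $M-u$ has a $4$-coloring in which $a$ and $b$ receive the same color, and another in which they receive different colors.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $M$ is prism-free.
If $S$ is a stable triangle transversal of $M$, then $M-S$ is $3$-colorable by~\ref{R1}, so $M$ has a $4$-coloring with $S$ as a color class.
Corollary~\ref{cor:trans} now gives~\ref{b1}.
For~\ref{b2}, note that $N[u]$ contains no triangle, and apply the corollary with $x=u$, once with $S_0=\{a,b\}$ and once with $S_0=\{a\}$.

Now suppose that $M$ contains a prism.
By~\ref{R2}, $M$ is a line graph or a rich square.
We check that in both cases the neighborhood of every vertex is the union of two cliques.
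This is clear for a line graph.
In a rich square with $4$-cycle $C$, Lemma~\ref{lem:one} shows that each edge lies in at most one triangle, so all links are long.
The neighborhood of a vertex on a link then consists of two vertices, or of one vertex and an edge of $C$.
For $s\in C$, each neighbor of $s$ outside $C$ forms a triangle with one of the two edges of $C$ at $s$, and each of these edges is in at most one triangle.
So $N(s)$ is also the union of two cliques.

As $M$ is $K_4$-free, all these cliques have at most two vertices.
Thus $M$ has maximum degree at most four, and~\ref{R3} gives~\ref{b1}.
In the setting of~\ref{b2}, the vertex $u$ lies in no triangle, so one of the two cliques covering $N(a)$ is $\{u\}$.
Hence $a$, and likewise $b$, has degree at most two in $M-u$.
Form two graphs from $M-u$, one by identifying $a$ with $b$ and one by adding the edge $ab$.
Both have maximum degree at most four.
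Each becomes $K_4$-free after one vertex is deleted, so neither contains $K_5$.
By~\ref{R3} both are $4$-colorable, which proves~\ref{b2}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $G$ be a counterexample with as few vertices as possible.
Then every vertex has degree at least four.
Also $G$ has no clique cutset, since colorings of the two sides could be permuted to agree on the clique.
By Lemma~\ref{lem:basic}\ref{b1}, $G$ has a $2$-cutset.

Among all $2$-cutsets $\{a,b\}$ and all components $X$ of $G-\{a,b\}$, choose a pair with $|X|$ minimum.
Let $Y$ be another component of $G-\{a,b\}$.
Since $G$ has no clique cutset, $ab\notin E(G)$ and $N(X)=N(Y)=\{a,b\}$.
Moreover,
\begin{equation}\label{eq:min}
\text{if $W\subseteq X$ is connected and $N(W)$ is a clique or has size at most two, then $W=X$.}
\end{equation}
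Indeed, $N(W)$ separates $W$ from $Y$, so it is not a clique.
It is therefore a $2$-cutset with $W$ as a component of $G-N(W)$, and the choice of $X$ applies.

Let $M$ be obtained from $G[X\cup\{a,b\}]$ by adding a new vertex $u$ adjacent only to $a$ and $b$.
We verify the hypotheses of Lemma~\ref{lem:basic}.

\begin{claim}\label{cl:free}
$M$ is $\ID$-free.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:free}]
Since $M-u$ is an induced subgraph of $G$, any diamond or $\isk$ in $M$ uses $u$.
A diamond cannot do so, because $u$ lies in no triangle.
An $\isk$ through $u$ contains the path $aub$.
Replacing this path by a shortest $a$--$b$ path with interior in $Y$ gives an $\isk$ in $G$, a contradiction.
\end{proof}

\begin{claim}\label{cl:cut}
$M$ has no clique cutset and no proper $2$-cutset.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:cut}]
Let $Z$ be a clique cutset or a proper $2$-cutset of $M$.
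Suppose that $u\notin Z$, and let $W$ be a component of $M-Z$ with $u\notin W$.
Then $a,b\notin W$, so $W\subseteq X$, and the neighborhood of $W$ in $G$ lies in $Z$.
By~\eqref{eq:min} we have $W=X$, and hence $Z=\{a,b\}$.
This set is not a clique.
It is not a proper $2$-cutset either, since $M-Z$ has just the components $X$ and $\{u\}$, and $aub$ is a path.

So $u\in Z$, and $|Z|\le2$ because $u$ lies in no triangle.
As $X$ is connected and both $a$ and $b$ have neighbors in $X$, none of $\{u\}$, $\{u,a\}$, $\{u,b\}$ is a cutset.
Thus $Z=\{u,z\}$ with $z\in X$.
The set $X\setminus\{z\}$ is nonempty, since $z$ has degree at least four.
Each of its components has its neighborhood contained in $\{a,b,z\}$, and hence equal to $\{a,b,z\}$ by~\eqref{eq:min}.
It follows that $M-Z$ is connected, a contradiction.
\end{proof}

By the minimality of $G$, there is a $4$-coloring $\varphi$ of $G-X$.
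By Lemma~\ref{lem:basic}\ref{b2}, the graph $M-u=G[X\cup\{a,b\}]$ has a $4$-coloring $\psi$ such that $\psi(a)=\psi(b)$ if and only if $\varphi(a)=\varphi(b)$.
After permuting the colors of $\psi$, the two colorings agree on $\{a,b\}$.
Together they form a $4$-coloring of $G$, which is the final contradiction.
\end{proof}

\section{Sharpness}\label{sec:sharp}

For completeness we include the example of Cui and Lan~\cite{CL}, with their argument in brief.

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}]
Subdivide one edge of $K_{3,3}$ once, call the result $H$, and let $G$ be the line graph of $H$.
There are ten edges in $H$ and at most three in any matching, so $\chi(G)\ge4$.

Since $H$ is triangle-free with maximum degree three, every neighborhood in $G$ induces a graph with at most two components, each on at most two vertices.
So $G$ contains no diamond, $K_4$ or $K_{1,3}$.
Suppose that $G$ contains an $\isk$.
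As there is no $K_{1,3}$, each of its four branch vertices lies in one of its triangles, and such triangles consist of branch vertices only.
The branch vertices then span two triangles and induce a diamond or $K_4$, which is impossible.
Hence $G$ is $\ID$-free, and $\chi(G)=4$ by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
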